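# Coupling of nonlinear hyperbolic equations across resonant interfaces. The thin interface limit and its selection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit in which a thick interface between two scalar conservation laws shrinks to a point. When the interface is resonant, the limiting problem has several solutions and the limit is known to be unstable. We prove that, in one space variable, this instability is exceptional. Along an ordered one-parameter family of problems, and for all but countably many values of the parameter, the solutions converge for all times to a limit which does not depend on the profile of the interface. The limiting family is the unique one obeying a selection principle with memory, in which no regularization appears. The theorem covers the convex coupling model of Boutin, Coquel, and LeFloch and the resonant balance laws of Isaacson and Temple. If the parameter also acts on the source, it covers a class of nonconvex fluxes with general sources. In two space variables we show that the conclusion fails: the thin limit depends on the profile for an open set of data.

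## 1. Introduction

#### Purpose of this paper

Boutin, Coquel, and LeFloch [10, 11] couple hyperbolic equations by means of a smooth *color function* $v$, which passes from $0$ to $1$ across a thick interface. In one space variable their model is a balance law

$$\partial_t w+\partial_x f(w,v)=g(w,v)\,\partial_x v, \tag{1.1}$$

which is well posed by Kruzkov's theory. The problem of original interest is the thin one, in which $v$ is a step function. It is called *resonant* when the wave speed $f_w$ can vanish at the interface, and its solutions are then not unique in general.

We ask whether the thick model selects a solution of the thin one. Do its solutions converge as the thickness tends to zero? Is the limit independent of the profile $v$, which is a modeling choice? Can the limit be described without a regularization? For the classes of equations in Section 3, the three answers are positive for generic data in one space variable. In two space variables the second answer is negative.

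#### Resonance and loss of uniqueness

The thin coupling problem was formulated by Godlewski and Raviart [15], and its Riemann problem was solved, without uniqueness, by Boutin, Chalons, and Raviart [7]. Self-similar viscosity eliminates some Riemann solutions but may leave several [8, 9]. The same multiplicity was found for resonant balance laws by Isaacson and Temple [17] and by Goatin and LeFloch [14]. Amadori, Gosse, and Guerra [2] proved the convergence of Godunov approximations for large resonant data and studied uniqueness by Kruzkov's method.

Concentrated sources are well understood in the absence of resonance, even for systems [1, 16]. They are also understood when the interface is dissipative in $L^1$ [3, 4]. The closest earlier work is due to Vasseur [20]. He identified the limit and its internal layer when the flux is strictly monotone. For a non-monotone flux he constructed two sequences whose initial data have the same limit while the solutions do not. An $L^1$ stability estimate uniform in the thickness is therefore impossible in general, and we know of no earlier convergence theorem for the Cauchy problem in this unstable regime.

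We use the order structure in place of an $L^1$ estimate, and pass to the limit in a whole ordered family of solutions. In the limit the interface contains a standing wave, which may switch abruptly. The switches lie on countably many Lipschitz curves in the plane of time and parameter. Consequently, for almost every pair of parameters, two limits never switch at the same time, and the one which does not switch provides barriers for the other.

Several ingredients are borrowed. The unfolding of the interface is the graph completion used for nonconservative products [13]. The stability of standing waves in resonant balance laws was studied by Liu [19]. The idea that an ordered family has few exceptional members is familiar from level set methods [6].

#### Outline of this paper

- In Section 2 we unfold the interface and introduce standing waves and barriers.
- In Section 3 we formulate the selection principle and state the main results.
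- In Section 4 we show that limits of thick solutions obey this principle.
- In Sections 5 and 6 we analyze the state of the interface and prove uniqueness and convergence.
- In Section 7 we show that exceptional data exist, and we treat two space variables.

## 2. A framework for thin interfaces

### 2.1 Unfolding the thick interface model

The functions $f,g$ are smooth on $\mathbb R\times[0,1]$, and the critical points of each $f(\cdot,v)$ are isolated. A state is *sonic*, *supersonic*, or *subsonic* if $f_w$ is zero, positive, or negative there.

The coupling model of [10, 11] is the case

$$w=C_0(u,v),\qquad f(w,v)=C_1(u,v),\qquad g(w,v)=\partial_vC_1(u,v), \tag{2.1}$$

where each $C_0(\cdot,v)$ is an increasing diffeomorphism of $\mathbb R$. Its smooth solutions satisfy $\partial_tu+A(u,v)\partial_xu=0$, with $A=\partial_uC_1/\partial_uC_0=f_w$.

A *profile* is a smooth function $v$ with $v=0$ on $(-\infty,\alpha]$, $v'>0$ on $(\alpha,\beta)$, and $v=1$ on $[\beta,\infty)$. We set $\varepsilon(v)=|\alpha|+|\beta|$. Limits as $\varepsilon(v)\to0$ are taken over all profiles, not only over the dilations of a fixed one.

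Define the coordinate $z=Z_v(x)$ to be $x-\alpha$, $v(x)$, and $1+x-\beta$ on these three intervals. Extend $f(w,z)$ by $f(w,0)$ for $z<0$ and by $f(w,1)$ for $z>1$, and extend the source by zero. We allow sources $g_\lambda=g+\lambda\kappa$, where $\kappa(w,v)\geq0$ is smooth. Then (1.1) becomes

$$m(z)\,\partial_tw+\partial_zf(w,z)=g_\lambda(w,z). \tag{2.2}$$

Here $m=1$ outside $[0,1]$, and $m=1/v'$ inside, so that $\int_0^1m\,dz\le\varepsilon(v)$. The *thin equation* is (2.2) with $m=0$ in $(0,1)$. On $[0,1]$ we write $h_\lambda=g_\lambda-f_z$.

Set $Q^\pm(w,c,z)=\pm\mathbf 1_{\{\pm(w-c)>0\}}\big(f(w,z)-f(c,z)\big)$. A bounded function is an entropy *subsolution* (sign $+$) or *supersolution* (sign $-$) if, for all $c\in\mathbb R$,

$$m\,\partial_t(w-c)^\pm+\partial_zQ^\pm(w,c,z)\le\pm\mathbf 1_{\{\pm(w-c)>0\}}\big(g_\lambda(w,z)-f_z(c,z)\big). \tag{2.3}$$

It is an entropy *solution* if it is both. These inequalities are stable under bounded a.e. convergence. This is clear for all but countably many $c$, and the other values follow by one-sided approximation.

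We use three classical results.

**(K)** (Kruzkov [18].) Where the coefficients are smooth, a subsolution $w$ for $g_\lambda$ and a supersolution $\tilde w$ for $g_\mu$, with $\lambda\le\mu$, satisfy

$$m\,\partial_t(w-\tilde w)^++\partial_zQ^+(w,\tilde w,z)\le\mathbf 1_{\{w>\tilde w\}}\big(g_\lambda(w,z)-g_\mu(\tilde w,z)\big).$$

For a thick interface this holds on the whole line, because the coefficients are smooth in $x$. It gives the comparison principle, with finite speed of propagation. The thick problem has a unique bounded entropy solution when its data lie between a bounded stationary subsolution and a bounded stationary supersolution.

**(D)** (Dafermos [12].) Suppose that $f_{ww}>0$, that the coefficients are smooth, and that the entropy solution is locally BV. Through almost every point there passes a backward classical characteristic, along which the solution obeys the characteristic equations. If the data are continuous at its foot, the solution takes the initial value there.

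**(B)** (Bardos, le Roux, and Nédélec [5].) On a half-line, a conservation law with locally BV initial and boundary data has a unique entropy solution, which is locally BV up to the boundary. An entropy solution with a strong trace solves this problem with its own trace as boundary datum.

### 2.2 Standing waves and barriers

A *standing wave* for $g_\lambda$ is a time-independent entropy solution of (2.2) which is constant on $z<0$ and on $z>1$. An *upper* (or *lower*) *barrier* is a time-independent supersolution (or subsolution) which is constant on these two half-lines. These notions do not depend on $m$.

At a fixed $z$, we write $a\to b$ if $Q^\pm(b,c,z)\le Q^\pm(a,c,z)$ for all $c$. This is Oleinik's condition:

$$f(a,z)=f(b,z),\qquad (b-a)\big(f(c,z)-f(a,z)\big)\ge0\quad\text{for $c$ between $a$ and $b$.}$$

If $a\ne b$, it implies $f_w(a,z)\ge0\ge f_w(b,z)$. Since $f(\cdot,z)$ is constant on no interval,

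$$a\to b\to c\quad\Longrightarrow\quad\min(a,c)\le b\le\max(a,c). \tag{2.4}$$

By Corollary 4.2 below, a standing wave $\Phi$ has one-sided limits everywhere, and $\Phi(z-)\to\Phi(z+)$. We call these its *values* at $z$, and denote the larger by $\Phi^*(z)$ and the smaller by $\Phi_*(z)$. The flux $f(\Phi(z),z)$ is Lipschitz continuous, with derivative $g_\lambda(\Phi,z)$.

Let $\Theta$ and $\Phi$ be standing waves for $g_\lambda$ and $g_\mu$, with $\lambda\le\mu$. Applying (K) in $(0,1)$, and with frozen flux to the jumps at $z=0,1$, we find

$$Q^+(\Theta,\Phi,z)\Big|_{z=0-}^{z=1+}\le\int_0^1\mathbf 1_{\{\Theta>\Phi\}}\big(g_\lambda(\Theta,z)-g_\mu(\Phi,z)\big)\,dz. \tag{2.5}$$

For bounded functions we write $\phi\prec\psi$ on a compact interval if $\phi\le\chi\le\psi-\rho$ a.e. there, for some continuous $\chi$ and some $\rho>0$. If no interval is named, this is required on every compact interval. For functions with one-sided limits it means $\phi^*<\psi_*$.

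**Definition 2.1.** A standing wave $\Phi$ for $g_\lambda$ is *stable* if it is the limit in $L^1_{\rm loc}$ of upper barriers $\Psi_n\succ\Phi$ and of lower barriers $\Psi_n'\prec\Phi$, all for the source $g_\lambda$.

## 3. A selection principle for resonant interfaces

### 3.1 Terminology and assumptions

We assume that one of the following holds.

**(H1) Convex coupling model.** The equation has the form (2.1), with $\kappa=0$ and $\partial_uA>0$. For each $v$ there is a sonic value $u=s(v)$. Either $s$ is nonincreasing, or $s'>0$.

**(H2) Isaacson–Temple resonance.** We have $\kappa=0$ and $f_{ww}>0$. For each $v$ there is a sonic state $w=s(v)$, and $h=g-f_v$ does not vanish there. By the reflection $(x,w)\mapsto(-x,-w)$ we may assume $h(s(v),v)<0$.

**(H3) Nonconvex flux, general source.** We have $\kappa>0$. For each $v$, distinct critical points of $f(\cdot,v)$ have distinct critical values. For $v=0$ and $v=1$ the critical points are nondegenerate.

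Assumption (H1) holds for the linear interpolation used in [10, 11] when the transmission maps are affine and each flux has positive second derivative and a minimum. Assumption (H3) places no structural condition on $g$. Its requirement on critical values is automatic if there are at most two critical points. The parameter $\lambda$ is then the strength of a source concentrated at the interface.

**Definition 3.1.** Let $\Lambda$ be a bounded open interval. Data $w_0^\lambda(z)$, nondecreasing in $\lambda\in\Lambda$, form a *prepared family* if the following hold.

1. On each half-line $z<0$ and $z>1$, the data are Lipschitz continuous in $(\lambda,z)$, and $\partial_\lambda w_0^\lambda$ has a positive lower bound.
2. The restriction of $w_0^\lambda$ to $(0,1)$, extended by $w_0^\lambda(0-)$ and $w_0^\lambda(1+)$, is a standing wave for $g_\lambda$. Under (H1) this wave is a constant $u=k_\lambda$.
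3. The data lie between a lower and an upper barrier, both valid for all $\lambda\in\Lambda$.

Condition 3 is automatic under (H1). It also holds if $f_w\neq0$ and $|h_\lambda|\le C|w||f_w|$ for large $|w|$, by solving $f_w\Phi'=h_\lambda$ with large data.

Conditions 1 and 2 are easily met. Take bounded data, Lipschitz on each side, whose traces are joined by a continuous standing wave without sonic values. Add a small $\lambda$ to the upstream value of this wave, solve its differential equation, and shift the outer data accordingly. There is no smallness assumption on the data, and resonance may occur at any later time.

Fix $L>0$ such that $|\partial_zf(w_0^\lambda,z)|\le L\,\partial_\lambda w_0^\lambda$ outside $[0,1]$. For $\pi=(t,\lambda)$ and $\pi'=(t',\lambda')$, we write

$$\pi\ll\pi'\quad\text{if}\quad\lambda'-\lambda>L|t'-t|,$$

and we set $P=(0,\infty)\times\Lambda$.

### 3.2 Definition of admissible families

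**Definition 3.2.** A bounded Borel function $W(t,\lambda,z)$ is an *admissible family* with data $w_0^\lambda$ if it satisfies (i)–(iv) below.

**(i) Order.** $W(0,\lambda,\cdot)=w_0^\lambda$, and $W(\pi,\cdot)\le W(\pi',\cdot)$ a.e. whenever $\pi\ll\pi'$.

**(ii) Entropy.** For a.e. $\lambda$, the function $W^\lambda=W(\cdot,\lambda,\cdot)$ is an entropy solution of the thin equation.

**(iii) No spontaneous switching.** Let $t_1,r>0$ and $\lambda<\lambda'$. Let $\Psi$ be an upper barrier for $g_{\lambda'}$ with $W(t_1,\lambda',\cdot)\prec\Psi$ on $[-r,1+r]$. Then

$$W^\lambda\le\Psi\quad\text{a.e. in }\big\{t>t_1,\ \operatorname{dist}(z,[0,1])<r-S(t-t_1)\big\}.$$

Here $S$ bounds $|f_w|$ on an interval containing the values of $W$ and $\Psi$. The symmetric statement holds for lower barriers.

We show in Section 4.1 that (i) and (ii) provide traces $W_-(\pi)$ at $z=0-$ and $W_+(\pi)$ at $z=1+$. The *interface state* $\Phi_\pi$ is the function equal to $W_-(\pi)$ for $z<0$, to $W(\pi,z)$ in $(0,1)$, and to $W_+(\pi)$ for $z>1$.

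**(iv) Frozen state.** This is required only under (H1) with $s$ nonincreasing. For a.e. $(t,\lambda,z)$, if the value $u$ of $\Phi_{(t,\lambda)}(z)$ belongs to $[s(1),s(0)]$, then $u=k_\lambda$.

No profile appears in this definition. Condition (iii) is a hysteresis rule: among the standing waves compatible with the outer flow, the interface cannot jump to one from which a barrier separates it. Condition (iv) says that a value which neither side can supply is the one initially stored in the interface.

### 3.3 Main results

**Theorem 3.3 (Thin interface limit).** *Assume (H1), (H2), or (H3), and let $w_0^\lambda$ be a prepared family.*

1. *There exists an admissible family $W$ with these data, and it is unique up to a null set.*
2. *For all $\pi\in P$ outside a countable union of Lipschitz graphs $\lambda=\gamma(t)$, the interface state $\Phi_\pi$ is a stable standing wave.*
3. *Let $w_v^\lambda$ be the entropy solution of (2.2) with profile $v$ and data $w_0^\lambda$. For all $\lambda$ outside a countable set, which does not depend on the profiles,*
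$$w_v^\lambda\longrightarrow W^\lambda\quad\text{in }L^1_{\rm loc}([0,\infty)\times\mathbb R)\quad\text{as }\varepsilon(v)\to0.$$

In the physical variable the limit is $W^\lambda(t,x)$ for $x<0$ and $W^\lambda(t,1+x)$ for $x>0$. For the coupling model no preparation of the data is needed.

**Theorem 3.4 (Generic convergence of the coupling model).** *Assume (H1). Call $u_0\in L^\infty(\mathbb R)$ good if the entropy solutions $u_v(t,x)$ of (1.1), (2.1) with data $u_0(x)$ converge in $L^1_{\rm loc}$ as $\varepsilon(v)\to0$.*

1. *If $u_0^\lambda$ is a bounded family with $u_0^\lambda\prec u_0^\mu$ for $\lambda<\mu$, then $u_0^\lambda$ is good for all but countably many $\lambda$. This applies to $u_0+\lambda$ for every bounded continuous $u_0$.*
2. *The good data contain a dense $G_\delta$ subset of $C_b(\mathbb R)$.*

Exceptional data do occur (Section 7.1). The restriction to one space variable is also necessary. Consider the model of [11] with a flat interface $v=v(x)$ and coupling functions $C_0=u$, $C_1=u^2/2+(2v-1)u/10$, $C_2=u\cos(3\pi v)$. It reads

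$$\partial_tu+\partial_x\frac{u^2}2+\frac{2v-1}{10}\,\partial_xu+\cos(3\pi v)\,\partial_yu=0. \tag{3.1}$$

It couples two Burgers equations with drift, and it satisfies (H1) for solutions independent of $y$.

**Theorem 3.5 (Dependence on the profile in two space variables).** *Let $\bar u_0(x,y)=\max(-1,\min(1,-y))$. There are profiles $V$ and $\tilde V$ with the following property. If $\|u_0-\bar u_0\|_{L^\infty}<0.01$ and $0<\varepsilon<1/12$, the entropy solutions $u$ and $\tilde u$ of (3.1) with data $u_0$ and color functions $V(x/\varepsilon)$ and $\tilde V(x/\varepsilon)$ satisfy*

$$u\ge0.99,\qquad\tilde u\le-0.99\qquad\text{a.e. in }\{|y|+150|x|<t/2-3\}.$$

Two questions are left open. Under (H3) the parameter must act on the source, so the unperturbed coupling model with nonconvex fluxes is not covered. Also, Theorem 3.5 does not decide whether a limit exists in two space variables for each fixed shape $V$.

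## 4. Compactness and existence

### 4.1 A compactness lemma

Fix $M>0$. Let $\mathcal K$ be the set of $b\in L^\infty(P)$ with $|b|\le M$ and $|\partial_tb|\le L\,\partial_\lambda b$ in the sense of distributions. It is bounded in $BV((0,T)\times\Lambda)$ for each $T$, hence compact in $L^1_{\rm loc}$. We represent $b\in\mathcal K$ by $b(\pi)=\operatorname{ess\,inf}_{\pi'\gg\pi}b(\pi')$, which is nondecreasing for $\ll$.

The next lemma gives compactness. It also excludes thin spikes, which are invisible in $L^1$ but could trigger a switch.

**Lemma 4.1 (Compactness without overshoot).** *Let $w_k:\mathbb R\to\mathcal K$ and $\varepsilon_k\to0$. Suppose that for each $c$ and each $0\le\varphi\in C^1_c(P)$ there is a constant $C$ such that*

$$\int_P\varphi\,Q^\pm(w_k(z'),c,z')\le\int_P\varphi\,Q^\pm(w_k(z),c,z)+C(z'-z+\varepsilon_k) \tag{4.1}$$

*for $z<z'$ outside a null set. After discarding a null set of $z$ and passing to a subsequence, $w_k(z)$ converges for a.e. $z$ to a map $W(z)$ which has one-sided limits everywhere. If $z_k\to z$, every cluster point $b$ of $w_k(z_k)$ satisfies*

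$$W(z-)\to b\to W(z+)\quad\text{a.e. in }P. \tag{4.2}$$

*Proof.* It suffices to use countably many $c$ and $\varphi$, so one null set serves for all. Extract a subsequence which converges on a countable dense set $D$. On $D$, the limit $W$ satisfies (4.1) with $\varepsilon_k=0$.

Let $b,b'$ be cluster points of $W(z')$ as $z'\uparrow z$ in $D$. Interlacing the two sequences gives $b\to b'\to b$ a.e., so $b=b'$ by (2.4). Thus $W(z-)$ exists, and likewise $W(z+)$. They agree outside a countable set.

Now apply (4.1) to $z'<z_k<z''$ with $z',z''\in D$. Letting $k\to\infty$ and then $z',z''\to z$ gives (4.2). With $z_k=z$, (4.2) and (2.4) give convergence wherever $W(z-)=W(z+)$. ∎

Standing waves satisfy (4.1) if their values are viewed as constant elements of $\mathcal K$. This gives the following.

**Corollary 4.2.** *A standing wave has one-sided limits, with $\Phi(z-)\to\Phi(z+)$. A bounded sequence of standing waves $\Phi_n$ for $g_{\lambda_n}$, with $\lambda_n\to\lambda$, has a subsequence converging in $L^1_{\rm loc}$ to a standing wave $\Phi$ for $g_\lambda$. Along it, if $z_n\to z$, the cluster points of $\Phi_n(z_n\pm)$ lie in $[\Phi_*(z),\Phi^*(z)]$. In particular, $\Phi\prec\Psi$ for a barrier $\Psi$ implies $\Phi_n\prec\Psi$ for large $n$.*

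Suppose now that $W$ satisfies (i) and (ii). Then $W(\cdot,z)\in\mathcal K$ for a.e. $z$, and testing (2.3) with $\varphi$ gives (4.1) with $\varepsilon_k=0$. Hence the traces $W_\pm\in\mathcal K$ exist, with $W_-\to W(\cdot,0+)$ and $W(\cdot,1-)\to W_+$ a.e. The thin equation contains no time derivative in $(0,1)$. By Fubini's theorem, $\Phi_\pi$ is therefore a standing wave for a.e. $\pi$.

### 4.2 Passage to the limit

**Proposition 4.3.** *If $\varepsilon(v_k)\to0$, a subsequence of $w_k(t,\lambda,z)=w_{v_k}^\lambda(t,z)$ converges in $L^1_{\rm loc}$ to an admissible family.*

*Proof.* The solutions are uniformly bounded, by Definition 3.1.

*Conditions (i) and (ii).* The function $w_0^{\lambda+Lt}(z)$ is a supersolution for $g_\lambda$, whatever $m$ is, as long as $\lambda+Lt\in\Lambda$. Outside $[0,1]$ this follows from the choice of $L$. On $[0,1]$ the function is nondecreasing in time, and at each time it is a standing wave for a source at least $g_\lambda$. Similarly, $w_0^{\lambda-Lt}$ is a subsolution. Comparison and translation in time give

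$$w_k^{\lambda-L\tau}(t)\le w_k^\lambda(t+\tau)\le w_k^{\lambda+L\tau}(t),\qquad t,\tau\ge0.$$

Thus $w_k$ satisfies (i). Testing (2.3) with $\varphi$ gives (4.1) with $\varepsilon_k=\varepsilon(v_k)$, since $\int_0^1m\le\varepsilon(v_k)$. Lemma 4.1 provides a limit $W$, which satisfies (i) and (ii).

*Condition (iii).* Suppose that $W(t_1,\lambda',\cdot)\le\chi\le\Psi-\rho$ on $[-r,1+r]$, with $\chi$ continuous. Fix $r'<r$ and $\lambda''\in(\lambda,\lambda')$. Choose a ball $B$ whose points satisfy $(t_1,\lambda'')\ll\pi\ll(t_1,\lambda')$.

We claim that $w_k^{\lambda''}(t_1)\le\Psi$ a.e. on $[-r',1+r']$ for large $k$. Otherwise, by (i), there are points $z_k\to z_0\in[-r',1+r']$, along a subsequence, at which the mean of $w_k(\cdot,z_k)$ over $B$ exceeds $\chi(z_k)+\rho$. But $W(\cdot,z_0\pm)\le\chi(z_0)$ on $B$. This contradicts (4.2) and (2.4).

The barrier $\Psi$ is a supersolution for every profile. Hence $w_k^\nu\le\Psi$ in the trapezoid with base $[-r',1+r']$, for all $\nu\le\lambda''$. We let $k\to\infty$, use (i), and let $r'\uparrow r$. Lower barriers are treated in the same way.

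*Condition (iv).* Let $J=[s(1),s(0)]$. For the thick problem, $u$ is constant along the backward characteristics given by (D). For $u\in J$ we have $A(u,0)\le0\le A(u,1)$. A backward characteristic therefore moves away from $[0,1]$ with speed at most $C\operatorname{dist}(u,J)$. Since the data are Lipschitz continuous,

$$|u-k_\lambda|\le C\big(\operatorname{dist}(z,[0,1])+t\operatorname{dist}(u,J)\big)\quad\text{a.e.}$$

This inequality passes to the limit and to the traces, and gives (iv). ∎

## 5. Structure of the interface states

### 5.1 Preliminaries

In this section $U$ and $W$ are admissible families with the same data.

**Lemma 5.1 (Incoming traces).**

(a) *For a.e. $\lambda$, the function $W^\lambda$ is locally BV up to the boundary in each quarter-plane $z<0$ and $z>1$, with traces $W_\pm(\cdot,\lambda)$.*

(b) *Under (H1) or (H2), for a.e. $(t,\lambda)$, the traces $p=W_-(t,\lambda)$ and $q=W_+(t,\lambda)$ satisfy*

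$$\begin{aligned} f_w(p,0)>0\ &\Longrightarrow\ p=w_0^\lambda\big(-tf_w(p,0)\big),\\ f_w(q,1)<0\ &\Longrightarrow\ q=w_0^\lambda\big(1-tf_w(q,1)\big).\end{aligned} \tag{5.1}$$

(c) *If $f_w(p,0)>0$, the set $\{W_-=p\}$ is null. If $f_w(q,1)<0$, the set $\{W_+=q\}$ is null.*

*Proof.* For a.e. $\lambda$ the functions $W_\pm(\cdot,\lambda)$ have bounded variation on bounded intervals, and the initial data are attained by (i). Thus (a) follows from (B).

In $z<0$, a backward characteristic with positive speed is a straight line which reaches $t=0$ without meeting the interface. Letting $z\uparrow0$ in (D) gives (b) for $p$. The case of $q$ is symmetric.

For (c), write $F=f(\cdot,0)$. Take $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$, and set

$$\eta_\rho(w)=\eta\Big(\frac{w-p}\rho\Big),\qquad r_\rho(w)=\int_{-\infty}^w\big(F'-F'(p)\big)\eta_\rho'.$$

Then $|r_\rho|\le C\rho$ and $|r_\rho'|\le C$. By Vol'pert's chain rule [21], the measure

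$$\partial_t\eta_\rho(W^\lambda)+\partial_z\big(F'(p)\eta_\rho+r_\rho\big)(W^\lambda)$$

is concentrated on the shocks. At a shock of speed $\sigma$, its density with respect to $dt$ is $(F'(p)-\sigma)[\eta_\rho]+[r_\rho]$.

If $[\eta_\rho]\ne0$, then $|F'(p)-\sigma|\le C(\rho+|[w]|)$. Also $|[\eta_\rho]|\le C\min(1,|[w]|/\rho)$. The density is therefore bounded by $C|[w]|$. As $\rho\to0$ it tends to

$$(F'(p)-\sigma)\big(\mathbf 1_{\{w_{\rm right}=p\}}-\mathbf 1_{\{w_{\rm left}=p\}}\big),$$

which is nonpositive by the Lax inequalities. We integrate over the triangle $\{t>0,\ -F'(p)(T-t)<z<0\}$ and use dominated convergence:

$$F'(p)\,\big|\{t<T:W_-(t,\lambda)=p\}\big|\le\big|\{z<0:w_0^\lambda(z)=p\}\big|.$$

The sets on the right are disjoint for distinct $\lambda$, so all but countably many are null. The case of $q$ is symmetric. ∎

Let $b$ be a function on $P$ which is nondecreasing for $\ll$, and let $c\in\mathbb R$. The *level curve* $\gamma(t)=\inf\{\lambda:b(t,\lambda)>c\}$, with $\inf\emptyset=\sup\Lambda$, is $L$-Lipschitz. Every discontinuity point of $b$ lies on a level curve with rational $c$.

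Let $\Sigma_W$ be the union of the rational level curves of

$$I(\pi)=\int_{-1}^2\Phi_\pi(z)\,dz.$$

Under (H3) we add the level curves of $W_\pm$ at the levels in $N_\pm$. Here $N_-$ is the finite set of $p\in[-M,M]$ such that $f_w(p,0)>0$ and $f(p,0)$ is a critical value of $f(\cdot,0)$. The set $N_+$ is defined likewise at $z=1$, with $f_w<0$. Points outside $\Sigma_W$ are called *regular*.

**Lemma 5.2.** *At a regular point $\pi$, the state $\Phi_\pi$ is a standing wave, and $\Phi_{\pi'}\to\Phi_\pi$ in $L^1_{\rm loc}$ as $\pi'\to\pi$. Under (H3), moreover, $W_\pm(\pi)\notin N_\pm$.*

*Proof.* If $\pi^-\ll\pi\ll\pi^+$, then $\|\Phi_{\pi'}-\Phi_\pi\|_{L^1(-1,2)}\le I(\pi^+)-I(\pi^-)$ for $\pi'$ near $\pi$. This gives continuity, and $\Phi_\pi$ is then a limit of standing waves. If $W_-(\pi)=p\in N_-$ and $\pi$ is not on the corresponding level curve, then $W_-=p$ on an open set just above $\pi$. This contradicts Lemma 5.1(c). The same applies to $W_+$. ∎

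### 5.2 Stability and absence of amplification

Uniqueness rests on the next two propositions, whose proofs occupy the rest of this section.

**Proposition 5.3 (Stability).** *At every regular point the interface state is stable.*

**Proposition 5.4 (No amplification).** *Let $\lambda<\mu$ and $t_n\to t_0>0$. Let $\Theta_n$ and $\Phi_n$ be the interface states of $U$ and $W$ at regular points $(t_n,\lambda)$ and $(t_n,\mu)$. Assume that:*

- *$\Theta_n\to\Theta$ and $\Phi_n\to\Phi$, with $\Theta\le\Phi$;*
- *$(t_0,\lambda)\notin\Sigma_U$ or $(t_0,\mu)\notin\Sigma_W$;*
- *under (H2), neither $w_0^\lambda(1+)$ nor $w_0^\mu(1+)$ is sonic.*

*Then, for large $n$,*

$$g_\lambda(\Theta_n,z)<g_\mu(\Phi_n,z)\quad\text{a.e. on }(0,1)\cap\{\Theta_n>\Phi_n\}. \tag{5.2}$$

We begin with three observations.

*Touching waves.* Two standing waves $\Theta\le\Phi$ *touch* at $z\in[0,1]$ if $\Theta^*(z)\ge\Phi_*(z)$. They *overlap* if this inequality is strict. If they touch nowhere, then $\Theta\prec\Phi$.

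Where they touch, their fluxes are equal. To see this, let $\theta^\pm\le\phi^\pm$ be their values. If $\theta^-=\phi^-$ or $\theta^+=\phi^+$, there is nothing to prove. Otherwise, up to symmetry, $\theta^+\le\phi^+\le\theta^-\le\phi^-$. The two Oleinik conditions then give $f(\phi^+,z)\le f(\theta^-,z)\le f(\phi^+,z)$.

*Failure of (5.2).* If Proposition 5.4 is false, then along a subsequence there are points $z_n\to z_0\in[0,1]$ and values $a_n=\Theta_n(z_n)\to a$, $b_n=\Phi_n(z_n)\to b$ such that

$$a_n>b_n,\qquad g_\lambda(a_n,z_n)\ge g_\mu(b_n,z_n),\qquad\Phi_*(z_0)\le b\le a\le\Theta^*(z_0). \tag{5.3}$$

The last inequalities follow from Corollary 4.2.

*Capping a sonic branch.* Let $\xi$ be a nondegenerate local minimum of $f(\cdot,1)$ with $h_\mu(\xi,1)<0$, and let $s(z)$ denote the nearby sonic states. Suppose that a stationary supersolution for $g_\mu$ on $(-\infty,z_1)$ ends with the value $s(z_1)$, where $z_1<1$ is close to $1$. It remains a supersolution when continued by a constant $c>\max_{[z_1,1]}s$ close to $\xi$. Indeed, the constant is a supersolution because $h_\mu<0$. The jump at $z_1$ does not increase $Q^-$, because $f(\cdot,z_1)$ is increasing on $[s(z_1),c]$.

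### 5.3 Convex fluxes

Under (H1) and (H2), every jump of a standing wave has a supersonic left value and a subsonic right value. Near a non-sonic one-sided value, the wave solves $f_w\Phi'=h$.

Under (H1) this equation says that $u$ is locally constant. Since $s$ is monotone, a supersonic value $u>s(0)$ extends to the whole left half-line. Likewise, a subsonic value $u<s(1)$ extends to the whole right half-line.

Under (H2) no sonic value occurs at a point $z_0\in[0,1)$. At such a point the nonnegative function $f(\Phi(z),z)-f(s(z),z)$ would vanish and have right derivative $h<0$. Thus a supersonic value extends to the left along a *supersonic branch*, up to a supersonic trace. A subsonic value extends to the right along a *subsonic branch*, up to a trace $q\le s(1)$. These branches are arcs of orbits of the nonvanishing vector field $(\dot z,\dot w)=(f_w,h)$. We call the subsonic branch with $q=s(1)$, including its endpoint, the *choked branch*.

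**Lemma 5.5.** *Let $\lambda<\mu$ and $t>0$. Let $\Theta\le\Phi$ be limits of interface states of $U$ and $W$ at regular points tending to $(t,\lambda)$ and $(t,\mu)$. Then $\Theta$ and $\Phi$ share no supersonic value at any point, and they do not overlap. If they touch, then:*

- *under (H1), $s'>0$ and the common value is sonic;*
- *under (H2), the common value is on the choked branch, and $\Theta(1+)=\Phi(1+)=s(1)$.*

*Proof.* By Lemma 5.2 and continuity, (5.1) holds at all regular points, and also for $\Theta$ and $\Phi$. Since $w_0^\lambda<w_0^\mu$ outside $[0,1]$, the two waves cannot share a supersonic left trace or a subsonic right trace. Under (H2), the description above then shows that a shared value is as stated. The same is true under (H1) when $s'>0$.

Under (H1) with $s$ nonincreasing, a shared value must belong to $[s(1),s(0)]$. Such a value of $\Theta$ is a limit of values which either satisfy (iv), or are traces satisfying (5.1) with speed tending to zero. In both cases the limit is $k_\lambda$. For $\Phi$ it is $k_\mu\ne k_\lambda$. Hence no value is shared.

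Finally, touching waves have equal fluxes, and a level set of $f(\cdot,z)$ has at most two points. So touching waves share a value. Overlapping waves would have the same jump, and would share a supersonic value. ∎

*Proof of Proposition 5.3 under (H1) and (H2).* Let $\Phi=\Phi_{(t,\mu)}$. Write $\Phi^\nu=\Phi_{(t,\nu)}$ when $(t,\nu)$ is regular, which excludes countably many $\nu$. These standing waves are ordered and tend to $\Phi$ as $\nu\to\mu$. If they do not touch $\Phi$, they are the required barriers. Otherwise we apply Lemma 5.5 with $U=W$.

Under (H1), we then have $s'>0$, and $\Phi$ has a sonic value. In the variable $u$ it therefore has the form $\max(p,\min(s(z),q))$. It is Lipschitz and nondecreasing, and it equals $s$ wherever $\Phi'\neq0$. Hence $\pm A(\Phi\pm\rho,z)\Phi'\ge0$ for $\rho>0$, and the functions $\Phi\pm\rho$ are the required barriers.

Under (H2), by (5.1), at most one $\Phi^\nu$ is the supersonic branch ending at $s(1)$. We discard it. A wave $\Phi^\nu$ which touches $\Phi$ then consists of the choked branch, possibly preceded by a supersonic branch and a jump at some $\zeta\in[0,1)$. We replace the choked branch as follows.

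- For a lower barrier, we use the subsonic branch ending at $s(1)-\rho$.
- For an upper barrier, we use the subsonic branch which becomes sonic at $z=1-\rho$, capped as in Section 5.2.

Orbits do not cross, so the replacement lies strictly below, or strictly above, the choked branch. It converges uniformly to that branch as $\rho\to0$. If there is a jump, we keep it at $\zeta$ and perturb the supersonic branch to restore equality of the fluxes.

By Lemma 5.5, the closed supersonic branch of $\Phi^\nu$ is strictly separated from the values of $\Phi$. This persists for small $\rho$. We thus obtain barriers which are strictly separated from $\Phi$ and arbitrarily close to $\Phi^\nu$. ∎

*Proof of Proposition 5.4 under (H1) and (H2).* In (5.3), Lemma 5.5 shows that $a=b$ and that the waves touch at this value.

Under (H1) the value is sonic and $s'>0$. At such a point $g_w=\partial_vA=-s'\,\partial_uA<0$, which contradicts (5.3).

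Under (H2), the right traces of $\Theta_n$ and $\Phi_n$ tend to $s(1)$. They are not subsonic for large $n$, since otherwise (5.1) would force $w_0^\lambda(1+)$ or $w_0^\mu(1+)$ to be sonic. Hence every subsonic value of $\Theta_n$ or $\Phi_n$ in $(0,1)$ lies on the choked branch.

Moreover, $\Theta$ is subsonic on some interval $(1-r,1)$. Otherwise $\Theta$, and with it $\Phi$, would be the supersonic branch ending at $s(1)$, against Lemma 5.5. It follows that $\Theta_n$ is subsonic on $(1-r/2,1)$ for large $n$. So $a_n$ is subsonic if $z_0=1$. It is also subsonic if $z_0<1$, because $a$ is. Then $b_n<a_n$ is subsonic too. Both lie on the choked branch at the same point $z_n$, which is impossible. ∎

### 5.4 Nonconvex fluxes

We now assume (H3). Suppose that a standing wave $\Phi$ for $g_\nu$ tends to $\xi$ as $z\to z_0$ from one side, within $(0,1)$. Integrating its flux gives

$$f(\Phi(z),z_0)-f(\xi,z_0)=h_\nu(\xi,z_0)(z-z_0)+o(|z-z_0|). \tag{5.4}$$

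The coefficient $h_\nu$ is strictly increasing in $\nu$. Subtracting two such expansions, we obtain the following fact for standing waves $\Theta\le\Phi$ with parameters $\lambda<\mu$.

**(S)** If they have the same left value $\xi$ at $z_0\in(0,1]$, then $f(\cdot,z_0)$ is not increasing near $\xi$. If they have the same right value $\xi$ at $z_0\in[0,1)$, then $f(\cdot,z_0)$ is not decreasing near $\xi$.

*Proof of Proposition 5.4 under (H3).* Since $g_\lambda<g_\mu$, (5.3) forces $a>b$, so the waves overlap at $z_0$. Up to symmetry, their values satisfy

$$\theta^+\le\phi^+<\theta^-\le\phi^-.$$

All four have the same flux, and this flux is the maximum of $f(\cdot,z_0)$ on $[\theta^+,\phi^-]$.

If $\theta^-$ is not sonic, then $\theta^-=\phi^-$ and this value is supersonic, so $z_0=0$ by (S). If $\phi^+$ is not sonic, then $\phi^+=\theta^+$ and this value is subsonic, so $z_0=1$. By (H3), $\theta^-$ and $\phi^+$ are not both sonic. Hence exactly one of them is sonic.

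The other one is then a common trace of $\Theta$ and $\Phi$, and it belongs to $N_-$ or $N_+$. One of these two waves is the interface state at a regular point. This contradicts Lemma 5.2. ∎

*Proof of Proposition 5.3 under (H3).* Assumption (H3) is invariant under $w\mapsto-w$ and under $z\mapsto1-z$, so we only construct upper barriers. Let $\Phi=\Phi_{(t,\mu)}$, and let $\Phi^\nu=\Phi_{(t,\nu)}$ for regular points with $\nu>\mu$. These are upper barriers for $g_\mu$, and they tend to $\Phi$ as $\nu\downarrow\mu$.

*Step 1. Touching occurs only at a sonic value and at $z=0$ or $z=1$.* Suppose that some $\Phi^\nu$ touches $\Phi$ at $z_0$. Then so does every $\Phi^{\nu'}$ with $\mu<\nu'<\nu$, and all these waves have the same flux at $z_0$. Their values there lie in a finite set and are monotone in $\nu'$. Hence $\Phi^\nu(z_0-)=a$ and $\Phi^\nu(z_0+)=b$ are independent of $\nu$ in some interval $(\mu,\mu_1)$.

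We have $f_w(a,z_0)\le0$. For $z_0>0$ this follows from (S). For $z_0=0$ it follows from Lemma 5.1(c), since $W_-=a$ on an open set by (i). Similarly, $f_w(b,z_0)\ge0$. If $a\ne b$, Oleinik's condition would make both values sonic, against (H3). So $a=b=:\xi$, and $\xi$ is sonic.

Suppose that $0<z_0<1$, and choose $\nu$ with $h_\nu(\xi,z_0)\ne0$. By (5.4), the function $f(\cdot,z_0)-f(\xi,z_0)$ takes both signs arbitrarily near $\xi$. As critical points are isolated, it is monotone near $\xi$. This contradicts (S).

*Step 2. The wave near the touching point.* Let $z_0=1$, and write $f''=f_{ww}(\xi,1)\neq0$ and $h_\nu=h_\nu(\xi,1)$. By (5.4),

$$\big(\Phi^\nu(z)-\xi\big)^2=-\frac{2h_\nu}{f''}(1-z)+o(1-z),\qquad z\uparrow1.$$

Thus $h_\nu f''\le0$ on $(\mu,\mu_1)$. The inequality is strict, since $h_\nu$ is strictly monotone.

If $f''>0$, the coefficient of $1-z$ decreases with $\nu$, and the ordering of the waves forces $\Phi^\nu<\xi$ near $z=1$. In this case $h_\mu<0$. If $f''<0$, the coefficient increases with $\nu$, and $\Phi^\nu>\xi$ near $z=1$. The sonic curve stays within $O(1-z)$ of $\xi$. In both cases, therefore, $\Phi^\nu$ is subsonic and continuous to the left of $1$.

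*Step 3. Lifting.* Fix such a $\nu$, and set $\delta=(\nu-\mu)\kappa(\xi,1)/2$. For small $\rho$, let $\Psi=\Phi^\nu$ on $z\le1-\rho$. For $z>1-\rho$, let $\Psi$ be the subsonic root near $\xi$ of

$$f(\Psi,z)=f(\Phi^\nu,z)-\delta\,(z-1+\rho),$$

as long as this root exists and $z\le1$. Then $\Psi\ge\Phi^\nu$. All these values tend to $\xi$ as $\rho\to0$, so that

$$\partial_zf(\Psi,z)=g_\nu(\Phi^\nu,z)-\delta\ge g_\mu(\Psi,z).$$

If $f''<0$, the root exists up to $z=1$ and $\Psi(1)>\xi$. We continue $\Psi$ by this constant. If $f''>0$, the root becomes sonic at some $z_1\in(1-\rho,1)$, and we cap it as in Section 5.2.

In both cases $\Psi$ is an upper barrier for $g_\mu$, with $\Psi\ge\Phi^\nu$ and $\Psi_*(1)>\xi\ge\Phi^*(1)$. We make the same modification at $z=0$ if needed. Then $\Phi\prec\Psi$ by Step 1. Letting $\rho\to0$ and then $\nu\downarrow\mu$ completes the proof. ∎

## 6. Uniqueness and strong convergence

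**Proposition 6.1 (Comparison).** *If $U$ and $W$ are admissible families with the same data, then $U^\lambda\le W^\mu$ a.e., for almost every pair $\lambda<\mu$.*

We first deduce the one-dimensional theorems.

*Proof of Theorem 3.3.* Existence is Proposition 4.3, and assertion 2 is Proposition 5.3. The monotone map $\lambda\mapsto W^\lambda\in L^1_{\rm loc}$ is continuous outside a countable set $E$. Letting $\mu\downarrow\lambda$ in Proposition 6.1 gives $U\le W$ a.e., and uniqueness follows by symmetry.

By Proposition 4.3 and uniqueness, $w_v\to W$ in $L^1_{\rm loc}$ with respect to $(t,\lambda,z)$. Now $w_v^\lambda$ lies between the means of $w_v^\nu$ over $\nu\in(\lambda-\delta,\lambda)$ and over $\nu\in(\lambda,\lambda+\delta)$. For $\lambda\notin E$, we let $\varepsilon(v)\to0$ and then $\delta\to0$ to obtain assertion 3. ∎

*Proof of Theorem 3.4.* Fix a compact set $K\subset[0,\infty)\times\mathbb R$, and set

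$$I_K(u_0)=\limsup_{\varepsilon(v)\to0}\int_Ku_v.$$

This functional is nondecreasing. Suppose that $\phi\prec\psi$. On a compact interval containing the domain of dependence of $K$, choose a bounded Lipschitz function $\chi$ with $\phi+\rho\le\chi\le\psi-\rho$, where $\rho>0$.

Let $X(z)=\min(z,0)+\max(z-1,0)$. The data $u=\chi(X(z))+\nu$, with $|\nu|<\rho/2$, form a prepared family. Since $|X(Z_v(x))-x|\le\varepsilon(v)$, they lie between $\phi$ and $\psi$ when $\varepsilon(v)$ is small. We choose a non-exceptional $\nu$ in Theorem 3.3. On $K$, the solutions issued from $\phi$ and from $\psi$ are then separated by solutions which converge.

Applying this twice, we find that $u_0^-\prec u_0\prec u_0^+$ implies

$$\limsup_{\varepsilon(v),\,\varepsilon(\tilde v)\to0}\|u_v-u_{\tilde v}\|_{L^1(K)}\le I_K(u_0^+)-I_K(u_0^-). \tag{6.1}$$

Take an exhausting sequence of sets $K$. By (6.1), $u_0^\lambda$ is good whenever all the monotone functions $\lambda\mapsto I_K(u_0^\lambda)$ are continuous at $\lambda$. This proves assertion 1.

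Next, $\omega_K(u_0)=\inf_{\delta>0}\big(I_K(u_0+\delta)-I_K(u_0-\delta)\big)$ is nonnegative and upper semicontinuous on $C_b(\mathbb R)$. The common zero set of the $\omega_K$ is therefore a $G_\delta$ set. It is dense by the preceding argument, and it consists of good data by (6.1). ∎

*Proof of Proposition 6.1.* Define

$$t^*(\lambda,\mu)=\sup\big\{\tau:\ U^\lambda\le W^\mu\text{ a.e. in }(0,\tau)\times\mathbb R\big\}.$$

By (i), $t^*\ge(\mu-\lambda)/(2L)>0$. The function $t^*$ is monotone in each variable. Hence it is continuous a.e., with values in $(0,\infty]$.

The pairs $(\lambda,\mu)$ for which some $t$ satisfies both $(t,\lambda)\in\Sigma_U$ and $(t,\mu)\in\Sigma_W$ lie on countably many Lipschitz curves $t\mapsto(\gamma(t),\tilde\gamma(t))$. They form a null set in the plane.

We fix a pair $\lambda<\mu$ outside this null set, at which $t^*$ is continuous. We may also assume that (ii) and Lemma 5.1(a) hold for $U^\lambda$ and $W^\mu$, that almost every time is regular for both, and that the last assumption of Proposition 5.4 holds.

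Suppose that $t_0=t^*(\lambda,\mu)$ is finite. At least one of the points $(t_0,\lambda)$ and $(t_0,\mu)$ is regular for its family. We treat the case $(t_0,\mu)\notin\Sigma_W$. In the other case, lower barriers built from $U$ are applied to $W$ in the same way. Let $\Theta_t$ and $\Phi_t$ denote the interface states of $U$ at $(t,\lambda)$ and of $W$ at $(t,\mu)$, and set $\Phi=\Phi_{t_0}$.

*Step 1. The state of $U$ cannot jump across $\Phi$.* Let $\Psi\succ\Phi$ be an upper barrier for $g_\mu$. By Lemma 5.2 and Corollary 4.2, the interface state of $W$ at some regular point $(t_0,\mu_2)$, with $\mu_2>\mu$, is still $\prec\Psi$.

Choose $\mu_1\in(\mu,\mu_2)$ and a ball $B$ between $(t_0,\mu_1)$ and $(t_0,\mu_2)$ in the order $\ll$. For a.e. $z$, the value $W(t_0,\mu_1,z)$ is at most the mean of $W(\cdot,z)$ over $B$. As $z\uparrow0$, this mean tends to a number at most $W_-(t_0,\mu_2)$. The same holds on the right. Therefore, for some $r>0$,

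$$W(t_0,\mu_1,\cdot)\prec\Psi\quad\text{on }[-r,1+r].$$

By the continuity of $t^*$, there are $\lambda'\in(\lambda,\mu)$ and $t_1\in(0,t_0)$ such that

$$L(t_0-t_1)<\mu_1-\mu,\qquad S(t_0-t_1)<r,\qquad U(t_1,\lambda',\cdot)\le W(t_1,\mu,\cdot).$$

By (i), $U(t_1,\lambda',\cdot)\prec\Psi$ on $[-r,1+r]$. Condition (iii) then gives $\Theta_t\le\Psi$ for a.e. $t$ in a neighborhood of $t_0$.

We apply this to the barriers $\Psi_n\to\Phi$ of Proposition 5.3. It follows that every cluster point $\Theta$ of $\Theta_t$, as $t\downarrow t_0$ outside a null set, satisfies $\Theta\le\Phi$.

*Step 2. The interface does not amplify an excess.* We have $\Phi_t\to\Phi$ by Lemma 5.2. By Step 1, Corollary 4.2, and Proposition 5.4, there is $\tau>0$ such that, for a.e. $t\in(t_0,t_0+\tau)$,

$$g_\lambda(\Theta_t,z)<g_\mu(\Phi_t,z)\quad\text{a.e. on }(0,1)\cap\{\Theta_t>\Phi_t\}. \tag{6.2}$$

For a.e. $t<t_0$ this set is null. By (2.5),

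$$D(t):=Q^+(\Theta_t,\Phi_t,z)\Big|_{z=0-}^{z=1+}\le0\quad\text{for a.e. }t<t_0+\tau.$$

*Step 3. The ordering persists.* We integrate (K) in the two quarter-planes, cut off by a backward cone $\{|z|<R-St\}$ with $R$ large. The initial data are ordered, so for a.e. $t<t_0+\tau$,

$$\int_{\{|z|<R-St\}\setminus[0,1]}(U^\lambda-W^\mu)^+(t,z)\,dz\le\int_0^tD(t')\,dt'\le0.$$

Thus $U^\lambda\le W^\mu$ outside $[0,1]$ up to time $t_0+\tau$. The traces are then ordered, so $D=0$. The integral in (2.5) is therefore nonnegative, and (6.2) forces $\Theta_t\le\Phi_t$ in $(0,1)$ as well. This contradicts the definition of $t_0$. ∎

## 7. Limits of the selection principle

### 7.1 Exceptional data in one space variable

The following example exhibits an instability of the kind observed in [10, 20]. Take $C_0=u$ and $C_1=u^2/2+(2v-1)u$, which satisfy (H1), and let $u_0=-2\operatorname{sgn}x$. The thick solution is a single shock, whose position satisfies $\dot x=2v(x)-1$ and $x(0)=0$.

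For $v=V(x/\varepsilon)$, the limiting shock has speed $1$ if $V(0)>1/2$, and speed $-1$ if $V(0)<1/2$. Thus $\lambda=0$ is exceptional in the strictly ordered family $u_0(x-\lambda)+\lambda$. The exceptional set in Theorem 3.4 cannot be removed.

### 7.2 A two-dimensional coupling problem

In two space variables a switch is a front which travels along the interface. We show that the profile can decide its direction.

*Proof of Theorem 3.5.* Choose a profile with $V(0)=1/9$, $V(1)=0.6$, and $V(61)=0.7$. We first construct a traveling subsolution of (3.1) for $v=V$. Set

$$d(x)=\frac{2V(x)-1}{10},\qquad\tau(x)=\cos(3\pi V(x))-\frac12.$$

Then $|d|\le0.1$ and $\tau\ge-3/2$ everywhere. In addition, $\tau\ge0$ for $x\le0$, $\tau\ge1/4$ on $[1,61]$, and $d\ge0.02$ for $x\ge61$.

Constants solve (3.1). Consider a jump across $y=t/2+Y(x)$, with the value $a$ below and the value $b<a$ above. The entropy inequalities for $(u-c)^+$ hold across it exactly when

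$$\tau(x)-Y'(x)\,\sigma\ge0\quad\text{for all }\sigma=\frac{a+c}2+d(x),\quad c\in[b,a]. \tag{7.1}$$

Let $H(x)=12x$ on $[0,1]$ and $H(x)=12-(x-1)/5$ on $[1,61]$, so that $H(0)=H(61)=0$. Define Lipschitz functions $Y_1\le Y_2$ by

$$(Y_1,Y_2)=\begin{cases}(0,0),&x\le0,\\(-H,H),&0\le x\le61,\\ \big(-150(x-61),\,-150(x-61)\big),&x\ge61,\end{cases}$$

and set

$$\underline u(t,x,y)=\begin{cases}0.99,&y-t/2<Y_1(x),\\-0.5,&Y_1(x)<y-t/2<Y_2(x),\\-1.01,&y-t/2>Y_2(x).\end{cases}$$

We check (7.1) in each region.

- For $x<0$, it reads $\tau\ge0$.
- For $0<x<61$, we have $\sigma\in[0.145,1.09]$ on the lower front and $\sigma\in[-0.855,-0.4]$ on the upper front. On both fronts (7.1) reads $\tau+H'|\sigma|\ge0$, with $1/8\le|\sigma|\le9/8$. On $(0,1)$ the left side is at least $-3/2+12/8=0$. On $(1,61)$ it is at least $1/4-9/40>0$.
- For $x>61$, we have $\sigma\ge-0.01+0.02=0.01$, so that $\tau+150\,\sigma\ge0$.

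Thus $\underline u$ is an entropy subsolution. By scaling, $\underline u\big(t/\varepsilon,x/\varepsilon,(y+2)/\varepsilon\big)$ is a subsolution for $v=V(x/\varepsilon)$. At $t=0$ it is at most $0.99$, and it equals $-1.01$ for $y>-1$. It therefore lies below $u_0$. Kruzkov's comparison principle gives

$$u\ge0.99\quad\text{a.e. in }\{y<t/2-3-150|x|\}.$$

Equation (3.1) is invariant under

$$u(t,x,y)\mapsto-u(t,-x,-y),\qquad v(x)\mapsto1-v(-x),$$

and so is the set of data in the theorem. With $\tilde V(x)=1-V(-x)$ we obtain

$$\tilde u\le-0.99\quad\text{a.e. in }\{y>-t/2+3+150|x|\}.$$

Both inequalities hold in $\{|y|+150|x|<t/2-3\}$. ∎
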